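\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Attn}{Attn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Optimal Attention Coresets at Polynomial Accuracy\\ and in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many key-value pairs in $\R^d$ must be kept so that attention is preserved up to error $\eps$ for every query of norm at most $\rho$. For centered keys and values in the unit ball, we prove that the answer is
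\[
\Theta\big(e^{\rho}\min\{\sqrt d/\eps,\;1/\eps^2\}\big)
\]
for every $\rho$ when $\eps\ge d^{-O(1)}$, and for every $\eps$ when $\log^3\rho=O(\log d)$. This removes the factor $\sqrt{\log\rho}$ from the best known bound in these ranges, and improves the dimension-free bound from $e^{2\rho}/\eps^2$ to $e^{\rho}/\eps^2$. The lower bound holds for all parameters. In the remaining range the two bounds differ by at most $O(\sqrt{\log\min\{d,\rho,\log(1/\eps)\}})$.
\end{abstract}

\section{Introduction}
A transformer stores a key and a value for each token of its context. One way to shrink this KV-cache is to keep a subset of the pairs that answers every future query almost as the full cache would. Liberty, Andoni and Kleiner~\cite{LAK} showed that such a subset exists with size $\sqrt d\,e^{\rho}\rho^{1/2+o(1)}/\eps$. They also gave a lower bound $\Omega(\sqrt d\,e^\rho/\eps)$ under restrictions on $d$ and $\eps$. Cohen~\cite{Cohen} improved the upper bound to
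\begin{equation}\label{eq:cohen}
O\Big(\min\Big\{\frac{e^\rho\sqrt{d\log\rho}}{\eps},\ \frac{e^{2\rho}}{\eps^2},\ \frac{F(d)\,e^\rho}{\eps}\Big\}\Big),
\end{equation}
where $F(d)$ is at least exponential in $d$. He asked whether the logarithm can be removed when the dimension grows with $\rho$. We improve all three terms and obtain the exact order in two wide ranges.

\paragraph{Problem definition.}
The input is $n$ pairs $k_i,v_i\in\R^d$ with $\|k_i\|,\|v_i\|\le1$ and $\sum_ik_i=0$. For a query $q$, let $\Attn(q,K,V)=A/B$, where
\[
A=\sum_i e^{\ip q{k_i}}v_i\qquad\text{and}\qquad B=\sum_ie^{\ip q{k_i}}.
\]
A \emph{coreset} is an unweighted subset $(K',V')$ of the pairs such that
\[
\|\Attn(q,K,V)-\Attn(q,K',V')\|\le\eps\qquad\text{for all }\|q\|\le\rho .
\]
Let $S(d,\rho,\eps)$ be the least $S$ such that every input has a coreset of size at most $S$.

\paragraph{Our contributions.}
We state the results for $d,\rho\ge2$ and $0<\eps\le1/16$. Put
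\[
\Gamma=\min\Big\{\sqrt{\log d},\quad\sqrt{\log\Big(2+\frac{\log(1/\eps)}{\log d}\Big)},\quad\Big(1+\frac{\log^3\rho}{\log d}\Big)^{1/4}\Big\}.
\]

\begin{theorem}[Proof in Section~\ref{sec:outline}]\label{thm:main}
$S(d,\rho,\eps)=O\big(e^\rho\min\{\Gamma\sqrt d/\eps,\ 1/\eps^2\}\big)$.
\end{theorem}

\begin{theorem}[Proof in Section~\ref{sec:lower}]\label{thm:lower}
$S(d,\rho,\eps)=\Omega\big(e^\rho\min\{\sqrt d/\eps,\ 1/\eps^2\}\big)$.
\end{theorem}

\begin{corollary}\label{cor:tight}
$S(d,\rho,\eps)=\Theta\big(e^\rho\min\{\sqrt d/\eps,1/\eps^2\}\big)$ for every $\rho$ if $\eps\ge d^{-O(1)}$, and for every $\eps$ if $\log^3\rho=O(\log d)$.
\end{corollary}

\paragraph{Limits of the result.}
We do not prove that $\Gamma$ can always be replaced by a constant. The open case is the one where $1/\eps$ is superpolynomial in $d$ and also $\log^3\rho\gg\log d$. Our upper bounds are existential, whereas Cohen attains the first term of \eqref{eq:cohen} in polynomial time.

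\paragraph{Discussion of the approach to Theorem~\ref{thm:main}.}
As in~\cite{Cohen}, attention becomes a Gaussian kernel sum on a sphere of radius $\sqrt\rho$, and we halve the cache repeatedly using signs of low discrepancy. The factor $\sqrt{d\log\rho}$ is the cost of chaining over this sphere when the error has unit variance at every query. We show that the variance can be made small outside a set of queries that is covered, locally, by $e^{O(d)}$ small balls.

At polynomial accuracy this holds because few keys lie near any query that matters. For arbitrary accuracy we sign the keys in a greedy order and let the unsigned keys absorb part of each rounding error. Both arguments, and the dimension-free bound, use one balancing theorem. It has a hypothesis in the style of the local lemma, and it allows feedback between the signs. We derive it from the recent solution of the Koml\'os problem.

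\subsection{Related work}
\begin{itemize}
\item{\em Kernel coresets:} Banaszczyk's theorem~\cite{Ban} was applied to kernel density estimation by Phillips and Tai~\cite{PT} and by Karnin and Liberty~\cite{KarLib}. Bozzai and Rothvoss~\cite{BR} combined it with chaining. Tai~\cite{Tai} proved that Gaussian kernel discrepancy is bounded in each fixed dimension, which is the source of $F(d)$ in \eqref{eq:cohen}. Theorem~\ref{thm:poly}(i) bounds this discrepancy by $O(\sqrt{d\log d})$.
\item{\em Streaming attention:} Kochetkova et al.~\cite{Koch} and Chen et al.~\cite{Chen} bound the space needed to answer each fixed query with high probability. The bounds of~\cite{Chen} are tight up to subpolynomial factors in a wide range of parameters. Their split of the kernel at degree $\log(1/\eps)/\log d$ also appears in Section~\ref{sec:poly}.
\item{\em Vector balancing:} Guo, Fang and Lu~\cite{GFL} proved the Koml\'os conjecture using densities that are nearly invariant under translation. Karingula and Lovett~\cite{KL} simplified the proof, and Lemma~\ref{lem:split} is their splitting argument with offsets added. Fisher information entered this subject through work of Smirnov and Vershynin (see the account in~\cite{KL}). A related criterion for log-concave densities is in~\cite{AS}. Compensating with unsigned vectors is the idea behind the Gram--Schmidt walk~\cite{BDGL}.
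\end{itemize}

\section{Setup and notation}

\noindent{\bf Gaussian kernel:} Let $G(x,y)=e^{-\|x-y\|^2/2}$. Given points $X=(x_1,\dots,x_n)$ in $\R^d$, values $v_i$ in the unit ball of $\R^d$ and signs $\sigma_i$, write
\[
E(y)=\sum_i\sigma_iG(x_i,y)v_i,\qquad M(y)=\max\Big\{1,\sum_iG(x_i,y)\Big\}.
\]
We write $\Ball(z,r)$ for a closed ball. The letter $\theta$ always denotes a unit vector of $\R^d$.

\smallskip\noindent{\bf Tensor features:} Let $\psi(x)=e^{-\|x\|^2/2}\bigoplus_{k\ge0}x^{\otimes k}/\sqrt{k!}$ and $\phi_i=\psi(x_i)\otimes v_i$. Then $\ip{\psi(x)}{\psi(y)}=G(x,y)$, the map $\psi$ is $1$-Lipschitz, and
\[
\ip{E(y)}\theta=\Big\langle\psi(y)\otimes\theta,\sum_i\sigma_i\phi_i\Big\rangle .
\]
The degree-$k$ part of $\psi(x)$ has squared norm $\Pr[\Poi(\|x\|^2)=k]$, where $\Poi$ is a Poisson variable.

\smallskip\noindent{\bf Gaussian width:} For a set $T$ in a Hilbert space, let $\rad T=\sup_{b\in T}\|b\|$ and $w(T)=\E\sup_{b\in T}|\ip gb|$, with $g$ standard Gaussian. Let $\mathcal N(T,\delta)$ be the covering number. We use two standard results~\cite{Tal}. Dudley's bound states that
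\[
w(T)\le C\int_0^{\rad T}\sqrt{\log(2\mathcal N(T,\delta))}\,d\delta .
\]
Talagrand's majorizing measure theorem states that a finite $T$ has subsets $T_k$ with $|T_k|\le2^{2^k}$ and
\[
\sup_{b\in T}\sum_{k\ge0}2^{k/2}\dist(b,T_k)\le Cw(T).
\]
Also, if $Y\subset\R^d$ is covered by $m$ balls of radius $r\ge1$, then
\begin{equation}\label{eq:cover}
\mathcal N(\{\psi(y)\otimes\theta:y\in Y,\ \|\theta\|=1\},\delta)\le m(Cr/\delta)^{2d}\qquad(\delta\le2).
\end{equation}

\noindent{\bf Constants:} The symbols $c,C$ denote positive absolute constants that may change between occurrences. Logarithms are natural.

\section{Statement of main results and proof outline}\label{sec:outline}
Theorem~\ref{thm:main} follows from three discrepancy bounds. Each holds for any number of points and any $d\ge2$.

\begin{theorem}[Proof in Section~\ref{sec:free}]\label{thm:free}
There are signs such that $\|E(y)\|\le Ce^{-\dist(y,X)^2/7}\sqrt{M(y)}$ for all $y$.
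\end{theorem}

\begin{theorem}[Proof in Section~\ref{sec:poly}]\label{thm:poly}
(i) There are signs such that $\|E(y)\|\le C\sqrt{d\log d}$ for all $y$.

(ii) For each $\mu\ge2$ there are signs such that, for all $y$,
\[
\|E(y)\|\le C\sqrt{d\log(2+\log\mu/\log d)}\cdot\max\{1,M(y)/\mu\}.
\]
\end{theorem}

\begin{theorem}[Proof in Section~\ref{sec:high}]\label{thm:high}
If $\rho\ge2$ and $X\subset\Ball(0,\sqrt\rho)$, there are signs such that
\[
\|E(y)\|\le C\sqrt d\,(1+\log^3\rho/\log d)^{1/4}\qquad\text{for all }y\in\Ball(0,\sqrt\rho).
\]
\end{theorem}

All three rest on the following balancing theorem. Only Section~\ref{sec:high} needs $L\ne0$.

\begin{theorem}[Proof in Section~\ref{sec:bal}]\label{thm:bal}
There is an absolute constant $c_0>0$ with the following property. Let $u_1,\dots,u_n$ lie in the unit ball of a Hilbert space. Let $T_\alpha$ be countably many subsets of that space, and let $t_\alpha\ge1$ satisfy
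\begin{align}
w(T_\alpha)+\sqrt{t_\alpha}\,\rad T_\alpha&\le\Delta&&\text{for every }\alpha,\label{eq:h1}\\
\sum_\alpha e^{-t_\alpha}\sup_{b\in T_\alpha}\ip b{u_i}^2&\le\Delta^2&&\text{for every }i.\label{eq:h2}
\end{align}
Let $L$ be a strictly lower triangular $n\times n$ matrix whose columns have norm at most $c_0$. Then there are signs $\sigma$ such that $\xi=(I-L)^{-1}\sigma$ satisfies $|\ip b{\sum_i\xi_iu_i}|\le C\Delta$ for all $b\in\bigcup_\alpha T_\alpha$.
\end{theorem}

Two instances with the same $n$ and $L$ can be solved by the same signs. Divide the sets of each instance by its $\Delta$, and use the concatenated vectors $(u_i,u_i')/\sqrt2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Following~\cite{Cohen}, lift keys and queries to $\R^{d+2}$ by
\[
x_i=\sqrt\rho\,\big(k_i,\sqrt{1-\|k_i\|^2},0\big),\qquad y=\sqrt\rho\,\big(q/\rho,0,\sqrt{1-\|q\|^2/\rho^2}\big).
\]
Then $\|x_i\|^2=\|y\|^2=\rho$ and $G(x_i,y)=e^{\ip q{k_i}-\rho}$. Use $(v_i,1,0)/\sqrt2$ as the values, so that $E(y)$ controls both numerator and denominator.

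Each of Theorems~\ref{thm:free}--\ref{thm:high} supplies a function $\Delta$ with the following property. For every subset of the points and every $\mu\ge2$, some signs give
\[
\|E(y)\|\le\Delta(\mu)M(y)/\mu\quad\text{for all lifted queries with }M(y)\ge\mu .
\]
Theorem~\ref{thm:free} gives $\Delta(\mu)=C\sqrt\mu$. Theorem~\ref{thm:poly}(ii) gives $\Delta(\mu)=C\sqrt{d\log(2+\log\mu/\log d)}$. The other two bounds do not depend on $\mu$. Take the best of the four choices. There is then a $\mu_*\ge2$ of order $\min\{\Gamma\sqrt d/\eps,1/\eps^2\}$ such that
\[
\sum_{j\ge0}\frac{\Delta(2^j\mu)}{2^j\mu}\le\frac\eps{12}\qquad\text{for all }\mu\ge\mu_* .
\]

Let $\mu_t=ne^{-\rho}2^{-t-1}$. For $t=0,1,\dots$, while $\mu_t\ge\mu_*$, sign the current set with $\mu=\mu_t$ and keep the smaller sign class. The final set has size at most $2e^\rho\mu_*$.

Fix $q$. Let $A_t,B_t$ be $2^t$ times the numerator and denominator after $t$ steps. Jensen's inequality and centering give $B_0\ge n$. If $B_0/2\le B_t\le2B_0$, then the current set has $M(y)=e^{-\rho}2^{-t}B_t\ge\mu_t$, and therefore
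\[
\|(A_{t+1}-A_t,\,B_{t+1}-B_t)\|\le\sqrt2\,\frac{\Delta(\mu_t)}{\mu_t}B_t .
\]
By induction, $\|A_t-A_0\|$ and $|B_t-B_0|$ stay below $2\sqrt2\,\eps B_0/12\le\eps B_0/4$. Since $\|A_0/B_0\|\le1$,
\[
\Big\|\frac{A_t}{B_t}-\frac{A_0}{B_0}\Big\|\le\frac{\|A_t-A_0\|+|B_t-B_0|}{B_t}\le\eps.\qedhere
\]
\end{proof}

\paragraph{Comparison to the bound of Cohen.}
We always have $\Gamma=O(\sqrt{\log\rho})$: use the first term of $\Gamma$ if $\rho\ge d$, and the third otherwise. Moreover $\Gamma=o(\sqrt{\log\rho})$ when $\rho\to\infty$ and $\rho=d^{o(1)}$. The second term of \eqref{eq:cohen} improves by a factor $e^\rho$. In the third, $F(d)$ becomes $\sqrt{d\log d}$.

\section{Bounding the error without dependence on the dimension}\label{sec:free}
We first bound the width of a local piece, using the change of measure familiar from PAC-Bayesian analysis~\cite{Cat}.

\begin{lemma}\label{lem:width}
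Let $s\ge1$. Suppose that the points $x_i$, $i\in I$, and the set $Y$ lie in one ball of radius $s$, and that $\sum_{i\in I}G(x_i,y)^2\le\nu$ on $Y$. Then, for independent standard Gaussians $g_i$,
\[
\E\sup_{y\in Y}\Big\|\sum_{i\in I}g_iG(x_i,y)v_i\Big\|\le Cs^2\sqrt\nu .
\]
\end{lemma}
\begin{proof}
Center the ball at $0$. Put $\tau=s^{-2}$ and let $Q_y$ be the normal law $N(y,\tau I)$. Define
\[
a_i(\zeta)=e^{\ip{x_i}\zeta-(1+\tau)\|x_i\|^2/2},\qquad F=\sum_{i\in I}g_ia_iv_i,\qquad U=\sum_{i\in I}a_i^2 .
\]
Direct integration gives
\[
\E_{Q_y}a_i=e^{\|y\|^2/2}G(x_i,y),\qquad\E_{Q_y}a_i^2=e^{\|y\|^2+\tau\|x_i\|^2}G(x_i,y)^2 .
\]
For fixed $\zeta$, the vector $F$ is Gaussian with $\E\|F\|^2\le U$, so $\E e^{\|F\|^2/4U}\le\sqrt2$. Hence $Z=\E_{Q_0}e^{\|F\|^2/4U}$ satisfies $\E\log Z\le1$. The relative entropy of $Q_y$ with respect to $Q_0$ is $\|y\|^2/2\tau\le s^4/2$. The Cauchy--Schwarz and Donsker--Varadhan inequalities now give
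\[
\Big\|\sum_{i\in I}g_iG(x_i,y)v_i\Big\|^2\le e^{-\|y\|^2}\,\E_{Q_y}U\cdot\E_{Q_y}\frac{\|F\|^2}U\le4e\nu\,(s^4/2+\log Z).
\]
The right side does not depend on $y$. Take expectations.
\end{proof}

\paragraph{Classes and anchors.}
Let $N(y,s)$ count the points in $\Ball(y,s)$, so that $N(y,s)\le e^{s^2/2}M(y)$. Let $j=j(y)$ be the least positive integer with $N(y,j)\ge e^{-j^2}M(y)$. It exists because $M(y)\le n$, and it satisfies $j\ge\dist(y,X)$. For $j\ge2$, splitting the points at distance $j-1$ gives
\begin{equation}\label{eq:sq}
\sum_iG(x_i,y)^2\le2e^{-(j-1)^2/2}M(y).
\end{equation}
This is also true for $j=1$.

For integers $j\ge1$ and $k\ge0$, the class $(j,k)$ consists of the queries with $j(y)=j$ and $e^k\le M(y)<e^{k+1}$. In each class choose a maximal set of \emph{anchors} at pairwise distances greater than $2j$. Their balls of radius $j$ are disjoint and each contains at least $e^{k-j^2}$ points, so there are finitely many. Let $Y_z$ be the set of queries of the class within distance $2j$ of the anchor $z$.

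\paragraph{Shells.}
Let $I_{z,4j}$ index the points of $\Ball(z,4j)$. For integers $s>4j$, let $I_{z,s}$ index the points whose distance from $z$ lies in $(s-1,s]$. For $y\in Y_z$ and all $s\ge4j$,
\[
\sum_{i\in I_{z,s}}G(x_i,y)^2\le Ce^{k-s^2/40}.
\]
For $s=4j$ this follows from \eqref{eq:sq}. For $s>4j$ it holds because these points are at distance at least $(s-1)/2$ from $y$.

Apply Theorem~\ref{thm:bal} with $L=0$, with the standard basis vectors $u_i=e_i\in\R^n$, and with
\[
T_{z,s}=\Big\{e^{s^2/100-k/2}\big(\mathbf 1_{i\in I_{z,s}}G(x_i,y)\ip{v_i}\theta\big)_i:\ y\in Y_z,\ \|\theta\|=1\Big\},\qquad t_{z,s}=6s^2 .
\]
By Lemma~\ref{lem:width}, the left side of \eqref{eq:h1} is at most $Cs^2e^{s^2/100-s^2/80}\le C$.

To check \eqref{eq:h2}, fix $i,j,k,s$ and consider the anchors of class $(j,k)$ within distance $s$ of $x_i$. Their disjoint balls of radius $j\le s/4$ lie within distance $3s$ of any one of these anchors. That larger ball contains at most $e^{9s^2/2+k+1}$ points. There are thus at most $e^{5s^2+1}$ such anchors, and the left side of \eqref{eq:h2} is at most
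\[
\sum_{k\ge0}\sum_{s\ge4}s\cdot e^{5s^2+1}\cdot e^{-6s^2}\cdot e^{s^2/50-k}\le C .
\]
For a query of class $(j,k)$, summing over the shells gives
\[
\|E(y)\|\le Ce^{k/2}\sum_{s\ge4j}e^{-s^2/100}\le Ce^{-j^2/7}\sqrt{M(y)}.
\]
This proves Theorem~\ref{thm:free}.\qed

\section{Bounding the error at polynomial accuracy}\label{sec:poly}

\paragraph{Proof of Theorem~\ref{thm:poly}(i).}
Take $u_i=\phi_i$ and $L=0$. For each unit cube $Q$ of the integer grid, let $T_Q=\{\psi(y)\otimes\theta:y\in Q,\|\theta\|=1\}$ and $t_Q=2d$. Dudley's bound and \eqref{eq:cover} give $w(T_Q)\le C\sqrt{d\log d}$. Also
\[
\sum_Q\sup_{y\in Q}G(x_i,y)^2\le\Big(1+2\sum_{k\ge0}e^{-k^2}\Big)^d\le e^{2d}.
\]
So Theorem~\ref{thm:bal} applies with $\Delta=C\sqrt{d\log d}$.\qed

\paragraph{A piece that points in no fixed direction.}
The next lemma is used here and in Section~\ref{sec:high}. It is a geometric relative of the conditioning step in correlation rounding~\cite{RT}.

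\begin{lemma}\label{lem:pin}
Let $Y$ lie in a ball of radius $D$, and let $\lambda=D^2/d$. Suppose that $Y$ cannot be covered by $e^d$ balls of radius $2r_0$. Then there are $z\in\conv Y$, $r\in[r_0,D]$ and a finitely supported random vector $h$ with $z+h\in Y$ and $\|h\|\le r$, such that for all unit vectors $u$ and all $t>0$,
\[
\Pr[\ip hu\ge t]\le e^{-t^2/\lambda},\qquad\Pr[\|h\|^2\le r^2-t]\le e^{-t/\lambda}.
\]
In particular, $\E\ip hu^{2k}\le2\,k!\,\lambda^k$.
\end{lemma}
\begin{proof}
Choose a finite $Y_0\subset Y$ with more than $e^d$ points at pairwise distances greater than $2r_0$. Let $r(\cdot)$ denote circumradius. Among nonempty subsets of $Y_0$, let $Y_1$ maximize $\log|Y_1|-r(Y_1)^2/\lambda$. The value at $Y_0$ is positive, so $Y_1$ is not a singleton and $r:=r(Y_1)\ge r_0$. Let $z$ be the circumcenter of $Y_1$, and let $z+h$ be uniform on $Y_1$.

By maximality, a subset of $Y_1$ with squared circumradius at most $r^2-a$ has probability at most $e^{-a/\lambda}$. The first event lies in a ball of squared radius $r^2-t^2$ about $z+tu$. The second lies in a ball of squared radius $r^2-t$ about $z$.
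\end{proof}

\paragraph{Reduction to light points.}
We turn to Theorem~\ref{thm:poly}(ii). Put $\ell=\log\mu/\log d$, $D=\sqrt{7\log\mu}$ and $\Delta=\sqrt{d\log(2+\ell)}$. If $D^2>\sqrt d/100$, then $\log d\le C\log(2+\ell)$ and part (i) suffices. So assume $D^2\le\sqrt d/100$.

Call a query \emph{light} if $M(y)\le\mu^2$. Call a point $x_i$ light if it is within distance $D$ of a light query. Sign the non-light points by Theorem~\ref{thm:free}. We will sign the light points so that the conclusion of Theorem~\ref{thm:free} holds for them, and in addition
\begin{equation}\label{eq:light}
\Big\|\sum_{i\text{ light}}\sigma_iG(x_i,y)v_i\Big\|\le C\Delta\qquad\text{whenever $y$ is within distance $D$ of a light point.}
\end{equation}
This is enough. If $y$ is not light, each of the two groups contributes at most $C\sqrt{M(y)}\le CM(y)/\mu$. If $y$ is light, a group with no point within distance $D$ of $y$ contributes at most $Ce^{-D^2/7}\mu=C$. The only other possibility is covered by \eqref{eq:light}.

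Section~\ref{sec:free} is a single application of Theorem~\ref{thm:bal}, and two such applications can be merged. It therefore remains to obtain \eqref{eq:light} from Theorem~\ref{thm:bal}. From now on, indices range over light points.

Suppose $z$ is within distance $2D$ of a light query $y^*$. Since $\|x-y^*\|^2\le\frac32\|x-z\|^2+3\|z-y^*\|^2$,
\begin{equation}\label{eq:growth}
\sum_ie^{-\frac34\|x_i-z\|^2}\le e^{6D^2}\mu^2\le e^{7D^2}.
\end{equation}

\paragraph{Test vectors.}
Let $u_i=(\phi_i,e_i)/\sqrt2$. Let $b(y,\theta)$ be the orthogonal projection of $(\psi(y)\otimes\theta,0)$ onto the span of the $u_i$. Then $\sqrt2\ip{b(y,\theta)}{u_i}=G(x_i,y)\ip{v_i}\theta$. For any splitting $\psi(y)=\psi'+\psi''$, the vector $\big(\psi'\otimes\theta,(\ip{\psi''\otimes\theta}{\phi_i})_i\big)$ has the same projection. Therefore
\begin{equation}\label{eq:split}
\|b(y,\theta)\|^2\le\|\psi'\|^2+\sum_i\ip{\psi''}{\psi(x_i)}^2 .
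\end{equation}

\begin{lemma}\label{lem:light}
Let $x_a$ be light, and let $r_0^2\ge C(1+\ell)$. The set of $y\in\Ball(x_a,D)$ with $\sup_\theta\|b(y,\theta)\|>e^{-cr_0^2}$ is covered by $e^d$ balls of radius $2r_0$.
\end{lemma}
\begin{proof}
Otherwise take $z,r,h$ from Lemma~\ref{lem:pin}, with $\lambda=D^2/d\le d^{-1/2}/100$. The norm of $b(y,\theta)$ depends only on kernel values and on inner products among the $v_i$ and $\theta$. We may thus translate so that $z=0$.

Let $m=\lceil r_0^2/4\rceil$, and let $\psi'$ be the part of $\psi(h)$ of degree less than $m$. With probability at least $3/4$ we have $\|h\|^2\ge r_0^2/2$. In that case $\|\psi'\|^2\le e^{-c'r_0^2}$, for an absolute $c'>0$, by the Poisson lower tail.

For the other term of \eqref{eq:split}, the moment bound and Cauchy--Schwarz give
\[
\big(\E\ip{\psi''}{\psi(x)}^2\big)^{1/2}\le\sqrt2\,e^{-\|x\|^2/2}\sum_{k\ge m}\frac{(\lambda\|x\|^2)^{k/2}}{\sqrt{k!}}\le2(4\lambda)^{m/2}e^{-\frac38\|x\|^2}.
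\]
By \eqref{eq:growth}, the sum in \eqref{eq:split} has expectation at most
\[
4(4\lambda)^me^{7D^2}\le d^{-m/2}\mu^{49}=d^{49\ell-m/2}\le d^{-m/4}.
\]
So some $h$ has $\sup_\theta\|b(h,\theta)\|^2\le e^{-c'r_0^2}+2d^{-m/4}$. This is a contradiction if $c$ is small and $C$ is large.
\end{proof}

For each light $x_a$, let $T_a=\{b(y,\theta):y\in\Ball(x_a,D),\|\theta\|=1\}$ and $t_a=10D^2\le d$. Given $\delta\le1$, use Lemma~\ref{lem:light} with $r_0^2=C(1+\ell+\log(1/\delta))$. One ball covers the vectors of $T_a$ of norm at most $\delta$, and \eqref{eq:cover} applies to the others. Hence
\[
\log(2\mathcal N(T_a,\delta))\le Cd\big(\log(2+\ell)+\log(2/\delta)\big),
\]
and $w(T_a)\le C\Delta$. This proves \eqref{eq:h1}, with $C\Delta$ in place of $\Delta$.

For $y\in\Ball(x_a,D)$ we have $G(x_i,y)^2\le e^{3D^2-\frac34\|x_i-x_a\|^2}$. By \eqref{eq:growth} at $z=x_i$, these bounds sum over $a$ to at most $e^{10D^2}$. This proves \eqref{eq:h2}, and with it \eqref{eq:light} and Theorem~\ref{thm:poly}.\qed

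\section{Bounding the error in high dimension}\label{sec:high}
We prove Theorem~\ref{thm:high}. Put $\eta=\log\rho/\log d$. If $d$ is bounded, or if $\eta$ exceeds a small constant, Theorem~\ref{thm:poly}(i) suffices. We may also increase $\rho$ to $\exp(\log^{1/3}d)$ if it is smaller. So assume that $d$ and $\rho$ are large, that $\eta\le1/100$ is sufficiently small, and that $\log d\le\log^3\rho$. The bound to be proved is then $C\eta^{1/4}\sqrt{d\log\rho}$, which is at least $C\sqrt d$.

Fix $\Lambda=\max\{2,c_0^{-2}\}$. For a set $J$ of indices define
\[
\Sigma_J=\sum_{i\in J}\phi_i\phi_i^T,\qquad R_J=\Lambda(\Lambda I+\Sigma_J)^{-1},\qquad\beta_J(\phi)=\sum_{i\in J}\ip{\phi_i}{R_J\phi}^2 .
\]
Thus $R_J\phi$ is the residual of $\phi$ after ridge regression on $J$, and $\beta_J(\phi)$ measures the size of the coefficients. Since $R_J\Sigma_JR_J\preceq\Lambda I$, we have $\beta_J(\phi)\le\Lambda\|\phi\|^2$.

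\begin{lemma}\label{lem:window}
There is an absolute constant $C_1\ge1$ with the following property. Let $|J|\le e^{\rho^2}$ and $C_1\eta\le\beta\le1$. The set of $y\in\Ball(0,\sqrt\rho)$ with $\sup_\theta\beta_J(\psi(y)\otimes\theta)>\beta$ is covered by $e^d$ balls of radius $C/\beta^2$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\paragraph{A greedy order with feedback.}
Order the points by repeatedly removing, from the remaining set $J$, an index that minimizes $\ip{\phi_i}{R_J\phi_i}$. Number them $1,\dots,n$ in order of removal. Write $\Sigma_i,R_i,\beta_i$ for the objects associated with $J=\{i,\dots,n\}$. Put $R_0=0$ and $R_{n+1}=I$, and let $c_i'=\ip{\phi_i}{R_i\phi_i}\in[0,1)$. Then
\begin{equation}\label{eq:greedy}
R_0\preceq R_1\preceq\dots\preceq I,\qquad c_1'\le\dots\le c_n',\qquad\ip{\phi_i}{R_p\phi_i}\ge c_p'\quad(1\le p\le i).
\end{equation}

Define $L_{ji}=\ip{\phi_j}{R_{i+1}\phi_i}/\Lambda$ for $j>i$, and $L_{ji}=0$ otherwise. Column $i$ has squared norm $\beta_{i+1}(\phi_i)/\Lambda^2\le c_0^2$. Moreover
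\[
\phi_i-\sum_jL_{ji}\phi_j=R_{i+1}\phi_i=\gamma_iR_i\phi_i,\qquad\gamma_i=(1-c_i'/\Lambda)^{-1}\in[1,2].
\]
Consequently, if $\sigma=(I-L)\xi$, then
\begin{equation}\label{eq:feedback}
\sum_i\sigma_i\phi_i=\sum_i\xi_i\gamma_iR_i\phi_i .
\end{equation}

\paragraph{One factorization for each scale.}
Let $k^*\ge0$ be the largest integer with $4^{-k^*}\ge C_1\eta$. Since $\eta\ge\log^{-2}\rho$, we have $2^{k^*}\le\log\rho$.

Fix $0\le k\le k^*$ and put $\delta=2^{-k}$. Group the indices into consecutive blocks according to $\lfloor c_i'/\delta\rfloor$. Let $p(i)=0$ if $c_i'<\delta$. Otherwise let $p(i)$ be the first index of the block of $i$. Let $P_k$ be the set of nonzero values of $p(i)$. Then $|P_k|<2^k$, and in particular $P_0=\emptyset$.

We claim that $J=\{p,\dots,n\}$ has size at most $e^{\rho^2}$ for every $p\in P_k$. The parts of the $\phi_i$ of degree at most $8\rho$ lie in a space of dimension at most $d^{8\rho+2}$. The remaining parts have squared norm at most $e^{-\rho}$. So the eigenvalues of $\Sigma_p$, apart from the largest $d^{8\rho+2}$, sum to at most $|J|e^{-\rho}$. By \eqref{eq:greedy},
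\[
\delta|J|\le\tr(R_p\Sigma_p)\le\Lambda d^{8\rho+2}+|J|e^{-\rho}.
\]
The claim follows from $\delta\ge1/\log\rho$ and $\log d\le\log^3\rho$.

Put $U_j=(R_{j+1}-R_j)^{1/2}$ for $0\le j<n$, and define
\begin{align*}
u_i^k&=\gamma_i\Big(\big(\delta^{-1/2}\mathbf 1_{p(i)\le j<i}\,U_j\phi_i\big)_j,\ e_i\Big),\\
b^k(\phi)&=\Big(\big(\delta^{1/2}U_j\phi\big)_j,\ \big(\ip\phi{R_{p(i)}\phi_i}\big)_i\Big).
\end{align*}
Telescoping gives $\ip{b^k(\phi)}{u_i^k}=\gamma_i\ip\phi{R_i\phi_i}$. By \eqref{eq:greedy}, $\ip{\phi_i}{(R_i-R_{p(i)})\phi_i}\le\delta$. Hence
\begin{equation}\label{eq:norms}
\|u_i^k\|^2\le8,\qquad\|b^k(\phi)\|^2\le2^{-k}\|\phi\|^2+\sum_{p\in P_k}\beta_p(\phi).
\end{equation}
In particular, $b^k$ is a linear map of norm at most $C2^{k/2}$.

\paragraph{Choosing a scale for each query.}
For $\phi=\psi(y)\otimes\theta$ with $y\in\Ball(0,\sqrt\rho)$, let $k(\phi)$ be the largest $k\le k^*$ such that $\beta_p(\phi)\le4^{-k}$ for all $p\in P_k$. Put $T_k=\{b^k(\phi):k(\phi)=k\}$. By \eqref{eq:norms}, $\rad T_k\le\sqrt2\cdot2^{-k/2}$.

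If $k(\phi)=k<k^*$, then $\beta_p(\phi)>4^{-k-1}$ for some $p\in P_{k+1}$. By Lemma~\ref{lem:window}, the corresponding $y$ are covered by $2^{k+1}e^d$ balls of radius $C16^k$. For $k=k^*$ use the single ball $\Ball(0,\sqrt\rho)$. Dudley's bound and \eqref{eq:cover} give
\[
w(T_k)\le C2^{-k/2}\sqrt{d(k+1)}\quad(k<k^*),\qquad w(T_{k^*})\le C\eta^{1/4}\sqrt{d\log\rho}.
\]

Let $\omega_k=c/(k+1)$ for $k<k^*$, and let $\omega_{k^*}=c$. For small $c$, the vectors $u_i=(\omega_ku_i^k)_{k\le k^*}$ lie in the unit ball. Place $T_k/\omega_k$ in the $k$th summand, and let $T$ be the union of these sets. Then
\[
w(T)\le\sum_kw(T_k)/\omega_k\le C\eta^{1/4}\sqrt{d\log\rho}.
\]
Apply Theorem~\ref{thm:bal} to the single set $T$, with $t=1$ and the matrix $L$. Its hypotheses hold with $\Delta=Cw(T)$, because $\rad T\le Cw(T)$. By \eqref{eq:feedback}, for $k=k(\phi)$,
\[
|\ip{E(y)}\theta|=\Big|\Big\langle b^k(\phi),\sum_i\xi_iu_i^k\Big\rangle\Big|\le C\eta^{1/4}\sqrt{d\log\rho}.
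\]
This proves Theorem~\ref{thm:high}, given the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Suppose the set is not covered by $e^d$ balls of radius $2r_0$, where $r_0=C_2/\beta^2$ and $C_2$ is large. Take $z,r,h$ from Lemma~\ref{lem:pin}, with $\lambda=\rho/d$. The quantity $\beta_J$ depends only on Gram matrices, so translate to make $z=0$. Now $\|x_i\|\le2\sqrt\rho$. Write $R=R_J$ and $\hat h=h/\|h\|$. Condition on the event
\[
\|h\|^2\ge r^2-1\qquad\text{and}\qquad|\ip{x_i}h|\le1\ \text{ for all }i\in J .
\]
It fails with probability at most $e^{-d/\rho}+2e^{\rho^2-d/(4\rho^2)}\le1/2$. For independent copies $h,h'$ of the conditioned vector,
\begin{equation}\label{eq:pair}
\E\ip{\hat h}{\hat h'}^{2m}\le4\,m!\,\lambda^m .
\end{equation}

Let $\mathcal A$ act on a degree-$j$ tensor by contracting its first slot with $\hat h$ and multiplying by $\sqrt j$. It leaves the value factor unchanged. Thus $\mathcal A\psi(x)=\ip x{\hat h}\psi(x)$. For a symmetric tensor $f$ of degree $j$,
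\begin{equation}\label{eq:number}
\|\mathcal Af\|^2=\sum_{a=1}^j\|P_af\|^2,
\end{equation}
where $P_a$ projects slot $a$ onto $\hat h$. The operator $R$ preserves the subspace of symmetric tensors. We estimate $\ip f{\mathcal Af}$ for a residual $f$ in two ways.

\smallskip\noindent\emph{Step 1: large coefficients give a lower bound.}
Let $\phi=\psi(h)\otimes\theta$ satisfy $\beta_J(\phi)>\beta$. Put $f=R\phi$ and $a_i=\ip{\phi_i}f$. Then $\|f\|\le1$, $\sum_{i\in J}a_i^2>\beta$, and
\[
f=\phi-\Lambda^{-1}\sum_{i\in J}a_i\phi_i .
\]
It follows that $\ip f\phi=\|f\|^2+\Lambda^{-1}\sum_{i\in J}a_i^2$. Therefore
\begin{equation}\label{eq:lowerA}
\ip f{\mathcal Af}=\|h\|\ip f\phi-\Lambda^{-1}\sum_{i\in J}a_i^2\ip{x_i}{\hat h}\ge(r-1)\|f\|^2+(r-2)\beta/\Lambda .
\end{equation}
This holds for every $h$ in the support.

\smallskip\noindent\emph{Step 2: a fixed linear map creates few extra copies of $h$.}
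Let $N=\lfloor\rho^3\rfloor\le d^{3\eta}$, and let $\Pi$ project onto degrees at most $N$. Let $W_k$ be the image under $\Pi R$ of the symmetric tensors of degree at most $k$, including the value factor. Then $\dim W_k\le d^{k+2}$, and $W_k$ does not depend on $h$. We claim that some $h$ in the support satisfies
\begin{equation}\label{eq:noclone}
\|\mathcal Af'\|^2\le\frac{k+7}{1-10\eta}\,\|f'\|^2\qquad\text{for all }k\ge0\text{ and all }f'\in W_k .
\end{equation}

Let $m=\lceil(k+5)/(1-10\eta)\rceil$. If $m>N$, then \eqref{eq:noclone} for this $k$ follows from \eqref{eq:number}. Otherwise consider the projections $P$ obtained by choosing a degree $j\le N$ and $m$ of its slots, and projecting those slots onto $\hat h$. There are at most $N^{m+1}$ of them. The $P_a$ commute, so \eqref{eq:number} gives, for $f'\in W_k$,
\[
\|\mathcal Af'\|^2\le(m+Z_k)\|f'\|^2,\qquad Z_k=N\sum_P\|PP_{W_k}\|^2 .
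\]
Here $P_{W_k}$ is the orthogonal projection onto $W_k$.

Fix the degree and the slots. We have $\|PP_{W_k}\|=\|P_{W_k}\zeta_h\|$ for a unit vector $\zeta_h$ that has $\hat h$ in each chosen slot. Hence $|\ip{\zeta_h}{\zeta_{h'}}|\le|\ip{\hat h}{\hat h'}|^m$. Cauchy--Schwarz in the Frobenius norm, as in the Welch bound~\cite{Welch}, together with \eqref{eq:pair} gives
\[
\E\|P_{W_k}\zeta_h\|^2\le\sqrt{\dim W_k}\,\big(\E\ip{\zeta_h}{\zeta_{h'}}^2\big)^{1/2}\le2d^{(k+2)/2}(N\lambda)^{m/2}.
\]
Since $N\lambda\le d^{4\eta-1}$,
\[
\E Z_k\le2d^{\,6\eta+(k+2)/2-m(1-10\eta)/2}\le2d^{\,6\eta-3/2}.
\]
At most $N$ values of $k$ are involved, and their expectations sum to less than $1$. So some $h$ has every $Z_k\le1$. This proves \eqref{eq:noclone}.

\smallskip\noindent\emph{Step 3: comparison.}
Fix such an $h$, and take $\phi,f$ as in Step 1. Since $|a_i|\le1$, the formula for $f$ and the Poisson upper tail give
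\[
\|\mathcal A(I-\Pi)f\|\le(1+e^{\rho^2})\Big(\sum_{k>N}k\Pr[\Poi(4\rho)=k]\Big)^{1/2}\le1 .
\]
Let $\kappa=\lfloor r^2+r^{3/2}\rfloor$, and let $\phi^{(k)}$ be the degree-$k$ part of $\phi$. Since $\|h\|\le r$, the Poisson upper tail also gives
\[
\sum_{k>\kappa}\sqrt{k+7}\,\|\phi^{(k)}\|\le C .
\]
Apply \eqref{eq:noclone} to $\Pi R\sum_{k\le\kappa}\phi^{(k)}\in W_\kappa$, whose norm is at most $\|f\|+\sum_{k>\kappa}\|\phi^{(k)}\|$. Apply it also to each $\Pi R\phi^{(k)}\in W_k$ with $k>\kappa$. The triangle inequality yields
\[
\|\mathcal Af\|\le r\,(1+C\eta+Cr^{-1/2})\|f\|+C .
\]
Combining this with \eqref{eq:lowerA} and $\|f\|\le1$ gives $\beta\le C(\eta+r^{-1/2})$. This is impossible when $C_1$ and $C_2$ are large enough.
\end{proof}

\section{Simultaneous balancing}\label{sec:bal}
Here we prove Theorem~\ref{thm:bal}. We begin with the splitting lemma of Karingula and Lovett~\cite{KL}, extended so that each sign has an offset determined by the earlier choices. Write $P+z$ for the translate of a measure $P$, and $\TV$ for total variation distance.

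\begin{lemma}\label{lem:split}
Let $P$ be a probability measure on a finite-dimensional space, with mean $\bar p$, concentrated on a Borel set $\Omega$. Let $z_1,\dots,z_n$ satisfy $\TV(P,P+6z_i)\le1/6$. Let $f_1,\dots,f_n$ be linear functionals such that $f_j(\bar p)=0$, $|f_j|\le1/2$ on $\Omega$, and $f_j(z_i)=0$ for $i\ge j$. Then there are reals $\xi_i$ such that $s=\sum_i\xi_iz_i$ satisfies
\[
\bar p+s\in\conv\Omega\qquad\text{and}\qquad\xi_j-f_j(s)\in\{-1,1\}\ \text{ for all }j .
\]
\end{lemma}
\begin{proof}
We use induction on $n$, in all dimensions at once. For $n=0$, the mean lies in $\conv\Omega$. For $n\ge1$, put $P^\pm=P\pm3z_n$ and $\Omega^\pm=\Omega\pm3z_n$. Add one coordinate, and define
\begin{align*}
P'&=\tfrac12\max(P^+,P^-)\otimes\delta_0+\tfrac12\min(P^+,P^-)\otimes\delta_1,\\
\Omega'&=\big((\Omega^+\cup\Omega^-)\times\{0\}\big)\cup\big((\Omega^+\cap\Omega^-)\times\{1\}\big).
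\end{align*}
Then $P'$ is a probability measure concentrated on $\Omega'$. Its mean is $(\bar p,\beta)$, where $\beta=\frac12(1-\TV(P^+,P^-))\ge5/12$. Sorting two numbers is a contraction in $\ell_1$, so $\TV(P',P'+(6z_i,0))\le1/6$. Extend each $f_j$ by ignoring the new coordinate. Since $f_j(z_n)=0$, we still have $|f_j|\le1/2$ on $\Omega'$.

By induction there is $s'=\sum_{i<n}\xi_iz_i$ with $(\bar p+s',\beta)\in\conv\Omega'$ that meets the conditions for $j<n$. In particular $|f_n(s')|\le1/2$.

Write this point as a convex combination of points of $\Omega'$. Those with last coordinate $0$ have total weight $1-\beta$, and each can be moved into $\Omega$ by one of $\pm3z_n$. Those with last coordinate $1$ can be moved by either. Hence $\bar p+s'+tz_n\in\conv\Omega$ for all $t$ in an interval $[a-3\beta,a+3\beta]$ with $|a|\le3(1-\beta)$.

This interval has length greater than $2$ and meets $[-1/2,1/2]$. It therefore contains one of $f_n(s')\pm1$. Take that number as $\xi_n$. Adding $\xi_nz_n$ to $s'$ changes no $f_j$.
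\end{proof}

\paragraph{From sets to slabs.}
Rescale so that $\Delta=1$, and project everything onto the span of the $u_i$. If every sign vector violated the conclusion, finitely many test vectors would witness this. We may thus assume that there are finitely many sets $T_\alpha$, each finite.

Fix one set $T$ with parameter $t$, and take the subsets $T_k$ from the majorizing measure theorem. We may take $T_k=T$ for large $k$. Let $k_0$ be the least integer with $2^{k_0}\ge t$. For $k\ge k_0$ let $\pi_k(b)$ be a nearest point to $b$ in $T_k$, and put $\pi_{k_0-1}(b)=0$. The links $l_k=\pi_k(b)-\pi_{k-1}(b)$ sum to $b$. By \eqref{eq:h1},
\[
\sum_{k\ge k_0}2^{k/2}\|l_k\|\le C .
\]
To each nonzero link $l$ at level $k$ associate the vector
\[
b'=\frac l{4\cdot2^{k/2}\|l\|+2^{-k}} .
\]
If $|\ip{b'}s|\le2$ for all these vectors, then $|\ip bs|\le C$ for all $b\in T$. There are at most $e^{2\cdot2^k}$ links at level $k$. Each has $\|b'\|^2\le2^{-k}/16$ and $\ip{b'}{u_i}^2\le4^{k+1}\sup_{b\in T}\ip b{u_i}^2$. Also
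\[
\sum_{k\ge k_0}4^{k+1}e^{-6\cdot2^k}\le Ce^{-t}.
\]
Collect the vectors $b'$ from all the sets into a finite list $(b_\gamma)$, and put $q_\gamma=e^{-1/(2\|b_\gamma\|^2)}\le e^{-8}$. By \eqref{eq:h2},
\begin{equation}\label{eq:slabs}
\sum_\gamma q_\gamma\ip{b_\gamma}{u_i}^2\le C\qquad\text{for every }i .
\end{equation}

\paragraph{A nearly invariant density.}
Let $\chi(x)=\cos^4\big(\frac\pi2\max\{|x|-1,0\}\big)$ for $|x|<2$, and $\chi(x)=0$ otherwise. This function is even and log-concave, and has a Lipschitz derivative. The function $H=-\log\chi$ satisfies $\chi H''\le\pi^2\mathbf 1_{|x|>1}$ almost everywhere on $(-2,2)$. Consider the density
\[
p(g)\propto e^{-\|g\|^2/2}\prod_\gamma\chi(\ip{b_\gamma}g).
\]
Since $\int\partial_u^2p=0$, its Fisher information in the direction $u$ is
\[
\int\frac{(\partial_up)^2}p=\|u\|^2+\sum_\gamma\ip{b_\gamma}u^2\;\E_pH''(\ip{b_\gamma}g).
\]

Let $p_\gamma$ be the normalized density obtained by omitting factor $\gamma$. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{Pre}, the law of $\ip{b_\gamma}g$ under $p_\gamma$ is $N(0,\|b_\gamma\|^2)$ reweighted by an even log-concave function. Such a weight is nonincreasing in absolute value. As in \v Sid\'ak's lemma~\cite{Sid}, it follows that $\Pr_{p_\gamma}[|\ip{b_\gamma}g|>1]\le q_\gamma$. Thus
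\[
\E_pH''(\ip{b_\gamma}g)=\frac{\E_{p_\gamma}(\chi H'')(\ip{b_\gamma}g)}{\E_{p_\gamma}\chi(\ip{b_\gamma}g)}\le\frac{\pi^2q_\gamma}{1-q_\gamma}.
\]
By \eqref{eq:slabs}, the Fisher information of $p$ in each direction $u_i$ is at most $C$.

Let $P$ be the product of $p$ with the density proportional to $\prod_{j=1}^n\chi(4x_j)$ on $\R^n$. The second factor has Fisher information at most $C\|a\|^2$ in any direction $a$. Put $z_i=(c_0u_i,Le_i)$. The distance $\TV(P,P+z)$ is at most half the square root of the Fisher information in the direction $z$. Hence $\TV(P,P+6z_i)\le Cc_0\le1/6$ for small $c_0$.

Apply Lemma~\ref{lem:split} with $\bar p=0$, with $f_j(g,x)=x_j$, and with the convex set
\[
\Omega=\{g:|\ip{b_\gamma}g|\le2\text{ for all }\gamma\}\times[-1/2,1/2]^n .
\]
Strict lower triangularity gives $f_j(z_i)=L_{ji}=0$ for $i\ge j$. The resulting $\xi$ satisfies $(I-L)\xi\in\{-1,1\}^n$ and $|\ip{b_\gamma}{c_0\sum_i\xi_iu_i}|\le2$ for all $\gamma$. This proves Theorem~\ref{thm:bal}.\qed

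\section{Lower bound}\label{sec:lower}
The lower bound of~\cite{LAK}, proved in centered form in~\cite{Cohen}, has order $\sqrt d\,e^\rho/\eps$ when $e^{-\rho}\lesssim\eps\sqrt d\lesssim1$ and the key dimension is at least of order $\rho^3$. We keep their device of pairing one key with all coordinate vectors as values. We replace the communication argument by a direct count, which needs one query and one key dimension. The count relies on the subset being unweighted.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\min\{d,\lfloor(16\eps)^{-2}\rfloor\}\ge1$, and fix a unit vector $u$. Take the $m$ special pairs $(u,e_1),\dots,(u,e_m)$, together with $n_0\ge m$ copies of the pair $(-\frac m{n_0}u,0)$. The keys are centered and lie in the unit ball. At $q=\rho u$ the output is $\alpha\sum_{j\le m}e_j$, where
\[
1/\alpha=m+n_0e^{-\rho-\rho m/n_0}.
\]
As a function of $n_0$, the right side is at most $2m$ at $n_0=m$, and it increases to infinity in steps of at most $1$. Since $\sqrt m/(4\eps)\ge4m$, we can choose $n_0$ so that
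\[
\frac{\sqrt m}{4\eps}\le\frac1\alpha\le\frac{\sqrt m}{2\eps}.
\]

Suppose a coreset keeps $m'$ special pairs and $n'$ others. Each kept special pair receives a weight $\alpha'$ with $1/\alpha'\le m+n'e^{-\rho}$. The error guarantee at $q$ reads
\[
(m-m')\alpha^2+m'(\alpha'-\alpha)^2\le\eps^2\le m\alpha^2/4 .
\]
This forces $m'\ge3m/4$, and then $\alpha'\le2\alpha$. Therefore
\[
n'\ge e^\rho\Big(\frac1{2\alpha}-m\Big)\ge\frac{e^\rho}{4\alpha}\ge\frac{e^\rho\sqrt m}{16\eps}.\qedhere
\]
\end{proof}

\section{Discussion}
The optimal coreset size is $e^\rho\min\{\sqrt d/\eps,1/\eps^2\}$, up to a constant factor, in both ranges of Corollary~\ref{cor:tight}. We expect the same answer for all parameters, but have not proved it.

The restriction in Theorem~\ref{thm:high} comes from Step 2 of Lemma~\ref{lem:window}. There we take a union bound over the slots that could hold copies of $h$, which costs a relative error $\log\rho/\log d$. This error is no longer small once $\rho$ is a power of $d$, and a proof for all parameters along these lines would need a different count. It is also open whether coresets of the sizes in Theorem~\ref{thm:main} can be found in polynomial time.

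\end{document}
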